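\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

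\title[An exact reverse Urysohn inequality]{An exact reverse Urysohn inequality\\ for high moments of the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_p^\ast(K)$ be the $L_p$ mean of the support function of a convex body $K\subset\R^n$ over the sphere, and let $\Delta$ be a centered regular simplex. We prove that if $K$ has the same centroid and covariance as $\Delta$, then
\[
M_p^\ast(K)\le M_p^\ast(\Delta)\quad\text{for every }p\ge C\log n,
\]
with equality only for regular simplices. Combined with the recently announced sharp bound on the isotropic constant, this shows that simplices are the only maximizers of the minimal $L_p$ mean width at given volume, in every dimension and for the same range of $p$. At $p\simeq\log n$ this is a version of the reverse Urysohn inequality of Paouris--Pathak and Bizeul with the best constant and the equality cases. The proof compares the whole upper tail of the Gaussian supremum over $K$ with that over $\Delta$. It rests on a dimension-free description of an isotropic body near its farthest points. The case $p=1$ remains open; there we show that no simplicial polytope other than the simplex can be extremal when $n\ge3$.
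\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exact mean width inequalities for convex bodies}

For a convex body $K\subset\R^n$ with support function $h_K$, and for $p\ge1$, put
\[
M_p^\ast(K)=\Big(\int_{\mathbf S^{n-1}}h_K(\theta)_+^p\,\ud\sigma_{n-1}(\theta)\Big)^{1/p},
\qquad
\cU_p(K)=\inf_\psi\frac{M_p^\ast(\psi(K))}{\vr(\psi(K))}.
\]
Here $\sigma_{n-1}$ is the uniform probability measure, $\vr$ is the volume radius, and $\psi$ runs over invertible affine maps. Thus $\cU_1(K)$ is the minimal mean width of $K$ at given volume radius.

Paouris and Pathak \cite{PP} and, independently, Bizeul \cite{Biz} proved that $\cU_1(K)\le C\sqrt{\log(\e n)}$.\footnote{The letters $c,C$ denote positive universal constants whose values may change. We write $|\cdot|$ for the Euclidean norm and $w(M)=\E h_M(G)$ for the Gaussian width, where $G$ is a standard Gaussian vector.} The simplex attains this order, but so does the crosspolytope. Which bodies are the true maximizers is a question left open in \cite[\S1.3.3]{PP}. We answer it for $\cU_p$ once $p$ is of order $\log n$ or larger.

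Let $\Delta\subset\R^n$ be a regular simplex inscribed in the unit sphere. Call $K$ \emph{normalized} if its uniform measure has mean zero and covariance $\frac1{n(n+2)}I_n$. This is isotropic position, scaled so that $\Delta$ is normalized. Every convex body has a normalized affine image.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for every $n\ge2$ and every normalized convex body $K\subset\R^n$,
\begin{align}
\Prob\{h_K(G)>t\}&\le\Prob\{h_\Delta(G)>t\}&&\text{for all }t\ge C\sqrt{\log n},\label{eq:tail}\\
M_p^\ast(K)&\le M_p^\ast(\Delta)&&\text{for all }p\in[C\log n,\infty).\label{eq:moment}
\end{align}
If equality holds for one such $t$ or one such $p$, then $K$ is an orthogonal image of $\Delta$.
\end{theorem}

To pass from covariance to volume we use the sharp form of the slicing theorem, which is the main result of the preprint \cite{OAI}:
\begin{equation}\label{eq:slicing}
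\vol_n(K)\ge\vol_n(\Delta)\quad\text{for every normalized }K\subset\R^n.
\end{equation}
The next theorem is the only result of this paper that depends on \eqref{eq:slicing}.

\begin{theorem}\label{thm:volume}
For every $n\ge2$, every $p\in[C\log n,\infty)$ and every convex body $K\subset\R^n$,
\[
\cU_p(K)\le\cU_p(\Delta)=\frac{M_p^\ast(\Delta)}{\vr(\Delta)},
\]
with equality if and only if $K$ is a simplex.
\end{theorem}

\begin{remark}
One has $\cU_p(\Delta)\le C\sqrt p$ for $p\ge\log n$; see Appendix~\ref{app}. At the lower end of our range, $\cU_p(\Delta)$ is therefore comparable to $\cU_1(\Delta)$. Since $\cU_1\le\cU_p$, Theorem~\ref{thm:volume} gives back the bound of \cite{PP,Biz}. Letting $p\to\infty$ gives Barthe's sharp bound on the outer volume ratio \cite{Bar}. So the theorem joins that bound to the reverse Urysohn inequality by a family of exact inequalities.
\end{remark}

\subsection{Sharp covering of the outer shell, and stability}

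A normalized body lies in the unit ball \cite[Theorem 4.1]{KLS}. The next result says that near the unit sphere it has hardly more corners than the simplex has.

\begin{theorem}\label{thm:shell}
Let $n\ge2$ and let $K\subset\R^n$ be normalized.
\begin{enumerate}
\item For $0<\eps\le c$, the set $\{x\in K:|x|^2\ge1-\eps\}$ is covered by at most $(1+C\eps)(n+1)$ balls of radius $C\eps$.
\item Suppose $M_p^\ast(K)^p\ge(1-\delta)M_p^\ast(\Delta)^p$ for some $p\ge C\log n$. Then $K$ contains $N\ge(1-4\delta)(n+1)$ points $x_i$, at mutual distances at least $c$, with $\sum_i(1-|x_i|^2)\le4\delta(n+1)$. If also $\delta\le n^{-C}$, then $K$ is within Hausdorff distance $n^C\delta$ of an orthogonal image of $\Delta$.
\end{enumerate}
\end{theorem}

Our method does not reach $p=1$. For that exponent we have the following partial result.

\begin{theorem}\label{thm:simplicial}
Let $n\ge3$. If a simplicial polytope maximizes $\cU_1$ among convex bodies in $\R^n$, then it is a simplex.
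\end{theorem}

\subsection{History and additional remarks}

\subsubsection{Exact reverse inequalities}
Ball \cite{Ball} showed that the simplex maximizes the minimal surface area at given volume. His proof, like Barthe's proof for the outer volume ratio \cite{Bar}, applies a Brascamp--Lieb type inequality to the contact points of an extremal ellipsoid. The same tool shows that the simplex has the largest mean width in John's position and the smallest in L\"owner's position \cite{Bar2,Schm}. Those two results fix an ellipsoid, not the volume, and they do not bound $\cU_p$ for finite $p$ in the sharp form.

\subsubsection{Mean width and isotropic position}
Eldan and Lehec \cite{EL} bounded norms of isotropic log-concave vectors by Gaussian ones, in terms of a third moment parameter. That parameter is now known to be bounded, by the moment measure method of Chen and Klartag \cite{CK} as extended by Letwin \cite{Let} and Bizeul \cite{Biz}. Bizeul obtained the optimal order of the mean width in isotropic position. Paouris and Pathak work in Bobkov's position, and treat the polar body through a martingale of averaged boundary normals \cite[\S4.3]{PP}. Lemma~\ref{lem:score} below is a one-step variant of their idea. All of these estimates carry unspecified constants, so they do not single out an extremal body.

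\subsubsection{The first moment}
The mean width is decided at the level $t\approx\sqrt{2\log n}$, where several vertices of $\Delta$ compete. Truncating all vertices at depth $s$ then changes the width only by a relative amount of order $s/\log n$. This margin is too small to absorb the constants in Proposition~\ref{prop:corner}. At the levels in \eqref{eq:tail} the relative margin is of order $s$.

\subsection{Ideas in the proof}

We lift $K$ to a cone in $\R^{n+1}$ and use the exponential measure on it, as in \cite{Ball,Kla}. For every point $v$ of the lifted body, this measure is the convolution of a measure on the boundary with an exponential variable along $v$. If $|v|$ is close to $1$, the boundary factor is nearly flat in the direction $v$. We use this flatness twice.

First, we integrate by parts against the square of an affine function that nearly vanishes on the boundary factor. This shows that $K$ has a corner at $v$, whose Gaussian width is $O(\sqrt{\log n})$ after rescaling. Above the level $C\sqrt{\log n}$, such a corner is less likely to exceed $t$ than a single unit vector is. The gain is at least $A\eps$, where $\eps=1-|v|^2$ and $A$ is as large as we like.

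Second, the third moment tensor nearly has $v$ as an eigenvector. We replace $v$ by an exact eigenvector and deduce that distinct corners are almost orthogonal. As a result there are at most $n+1+C\sum\eps_i$ corners.

The gain beats the surplus of corners, up to an error that is polynomially small in $n$. If the gain is smaller than that error, we show that $K$ is close to a regular simplex, with a bound linear in $\sum\eps_i$, and compare the two bodies directly.

\subsection*{AI disclosure}
This manuscript, including its proofs, was produced by an AI model.

\section{The cone over a normalized body and its corners}

From now on $n\ge2$, $m=n+1$, and $K$ is normalized. We write $\eps(x)=1-|x|^2$.

\subsection{Preliminaries}

For an isotropic log-concave vector $Z$ in $\R^m$, let $T(\theta)=\E[\langle Z,\theta\rangle Z\otimes Z]$. We also write $T(a,b)=T(a)b$ and $T(a,b,c)=\langle T(a)b,c\rangle$. The last expression is symmetric in its arguments. We quote two results.

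\begin{proposition}[Letwin \cite{Let}; see also \cite{CK,Biz} and {\cite[\S2]{KL}}]\label{prop:letwin}
For every symmetric matrix $A$, $\Var\langle AZ,Z\rangle\le8\|A\|_\HS^2$. Consequently $\|T(\theta)\|_\HS\le\sqrt8\,|\theta|$.
\end{proposition}

\begin{proposition}[Eldan--Lehec \cite{EL}]\label{prop:EL}
If $X$ is log-concave in $\R^m$ with $\Cov(X)\preceq bI_m$, then for every seminorm,
\[
\E\|X-\E X\|\le C\sqrt{b\log m}\;\E\|G\|.
\]
\end{proposition}

In \cite{EL} the vector is isotropic and the right side has the extra factor $\sup_{Z,|\theta|=1}\|T(\theta)\|_\HS$. Proposition~\ref{prop:letwin} bounds this factor, and a linear change of variables gives the form above.

Let $\bPhi$ be the standard Gaussian tail function. We use
\begin{equation}\label{eq:gauss}
\frac{\e^{-t^2/2}}{6t}\le\bPhi(t)\le\e^{-t^2/2},\qquad \bPhi(t+s)\le\e^{-ts}\,\bPhi(t)\qquad(t\ge1,\ s\ge0),
\end{equation}
and Gaussian concentration: $\Prob\{F(G)>\E F(G)+s\}\le\e^{-s^2/(2L^2)}$ when $F$ is $L$-Lipschitz.

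\begin{lemma}\label{lem:score}
Let $X$ be log-concave in $\R^m$ with $\Cov(X)\preceq bI_m$. Let $M\subset\R^m$ be bounded, with $0\in M$. Suppose that $\lambda$ is a finite positive measure such that
\[
h_M(\E\nabla\phi(X))\le\int\phi\,\ud\lambda
\]
for every smooth bounded $\phi\ge0$ with bounded gradient. Then $w(M)\le C\sqrt{b\log m}\;\lambda(\R^m)$.
\end{lemma}

\begin{proof}
Let $\varsigma>0$, $O=X+\varsigma G$ with $G$ independent of $X$, and $a=\E[X\mid O]$. Let $\phi_o(y)$ be the $N(0,\varsigma^2I_m)$ density at $o-y$, so that $\nabla\phi_o(y)=\varsigma^{-2}(o-y)\phi_o(y)$. Apply the hypothesis to $\phi_o$ and integrate over $o$. This gives $\E h_M(O-a)\le\varsigma^2\lambda(\R^m)$.

The seminorm $\|\cdot\|=h_{M-M}$ dominates $h_M$, and $\E\|G\|=2w(M)$. By Jensen's inequality and Proposition~\ref{prop:EL},
\[
\E h_M(a-X)\le2\E\|X-\E X\|\le C'\sqrt{b\log m}\;w(M).
\]
Since $\varsigma G=(O-a)+(a-X)$, we get $\varsigma w(M)\le\varsigma^2\lambda(\R^m)+C'\sqrt{b\log m}\,w(M)$. Take $\varsigma=2C'\sqrt{b\log m}$.
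\end{proof}

\subsection{The exponential measure on the cone}

For $x\in\R^n$ put
\[
\hat x=\big(\sqrt{n/m}\,x,\ 1/\sqrt m\big)\in\R^m,\qquad e=(0,\dots,0,\sqrt m).
\]
Then $\langle\hat x,e\rangle=1$ and $\langle\hat x,\hat y\rangle=(n\langle x,y\rangle+1)/m$. In particular $1-|\hat x|^2=\frac nm\eps(x)$. Points $a_1,\dots,a_m$ are the vertices of an orthogonal image of $\Delta$ exactly when their lifts are orthonormal.

Let $\cC$ be the cone generated by $\hat K$, and let $Y$ have density $f$ proportional to $\e^{-\langle y,e\rangle}$ on $\cC$. Then $Y$ has the law of $\Gamma\hat X$, where $X$ is uniform on $K$ and $\Gamma$ is an independent Gamma variable of shape $m$. From $\E\Gamma=m$ and $\E\Gamma^2=m(n+2)$ we see that
\[
Z=Y-e
\]
is isotropic and log-concave. Let $\nu$ be the inner unit normal of $\cC$, and let $\sigma$ be surface measure on $\partial\cC$ weighted by $f$.

\begin{lemma}\label{lem:split}
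Let $v\in\hat K$. Then $Y=Y_v+\cE v$, where $Y_v\in\partial\cC$ and $\cE$ is a standard exponential variable independent of $Y_v$. The law of $Y_v$ is $\langle v,\nu\rangle\,\ud\sigma$. For $C^1$ functions $F$ such that $F$ and $\nabla F$ grow at most polynomially,
\begin{equation}\label{eq:stein}
\E F(Y)-\E\partial_vF(Y)=\E F(Y_v).
\end{equation}
The vector $W_v=Y_v+v-e$ is centered and has covariance $I_m-v\otimes v$. In particular $|v|\le1$.
\end{lemma}

\begin{proof}
A line parallel to $v$ that meets $\cC$ does so in a half-line, because $v\in\cC$, $\langle v,e\rangle=1$ and $\langle\cdot,e\rangle\ge0$ on $\cC$. Along it $f$ decays like $\e^{-s}$. Let $Y_v$ be the endpoint of the half-line through $Y$. Fubini's theorem gives the decomposition, and integration by parts in $\cE$ gives \eqref{eq:stein}. By the divergence theorem, the left side of \eqref{eq:stein} also equals $\int F\langle v,\nu\rangle\,\ud\sigma$, which identifies the law of $Y_v$. The last claims follow from $Z=W_v+(\cE-1)v$.
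\end{proof}

\subsection{The shape of a corner}

For $x\in K$ define
\[
d_x(y)=\eps(x)+|\langle x-y,x\rangle|,\qquad
M_x=\{0\}\cup\Big\{\frac{y-x}{d_x(y)}:y\in K,\ y\ne x\Big\}.
\]
Note that $d_x(y)>0$ for $y\neq x$, since $K\subset B_2^n$.

\begin{proposition}\label{prop:corner}
There is a universal $C_\ast\ge1$ such that $w(K)\le C_\ast\sqrt{\log m}$ and, for every $x\in K$ with $|x|\ge1/2$,
\[
M_x\subset C_\ast B_2^n,\qquad w(M_x)\le C_\ast\sqrt{\log m}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:stein}, $\E\partial_v\phi(Y)\le\E\phi(Y)$ for $v\in\hat K$ and $\phi\ge0$. Lemma~\ref{lem:score} with $M=\hat K\cup\{0\}$ gives the bound on $w(K)$, which is the estimate of \cite{Biz}.

Now put $v=\hat x$ and $\epsilon=1-|v|^2$, and note that $|v|\ge1/2$. Up to the factor $\sqrt{m/n}$, the set $M_x$ is isometric to the set $M$ consisting of $0$ and the vectors
\[
\xi=\frac{z-v}{\epsilon+|\langle v-z,v\rangle|},\qquad z\in\hat K\setminus\{v\}.
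\]
Let $\ell(y)=\langle y-e+v,v\rangle$. Then $\ell(Y)=\langle Z,v\rangle+|v|^2$ and $\ell(Y_v)=\langle W_v,v\rangle$, so
\begin{equation}\label{eq:ell}
\tfrac1{16}\le\E\ell_+(Y)^2\le2,\qquad \E\ell(Y_v)^2=|v|^2-|v|^4\le\epsilon.
\end{equation}
Take $\phi\ge0$ as in Lemma~\ref{lem:score} and $F=\ell_+^2\phi$. Apply \eqref{eq:stein} to $z$ and to $v$, and subtract. This gives $\E\partial_{z-v}F(Y)\le\E F(Y_v)$, and hence
\[
\E[\ell_+^2\,\partial_{z-v}\phi](Y)\le\E[\ell_+^2\phi](Y_v)+2|\langle v-z,v\rangle|\;\E[\ell_+\phi](Y).
\]
Let $X$ have density proportional to $\ell_+^2f$. Dividing by $\epsilon+|\langle v-z,v\rangle|$, we obtain for every $\xi\in M$
\begin{equation}\label{eq:weighted}
\E\partial_\xi\phi(X)\le\frac{16}{\epsilon}\,\E[\ell_+^2\phi](Y_v)+32\,\E[\ell_+\phi](Y)=:\int\phi\,\ud\lambda.
\end{equation}
The first term is read as $0$ if $\epsilon=0$. The measure $\lambda$ does not depend on $\xi$, and its mass is at most $64$ by \eqref{eq:ell}.

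The vector $X$ is log-concave. For a unit vector $\theta$, Cauchy--Schwarz and Borell's lemma give
\[
\E\langle X-e,\theta\rangle^2\le16\,\E[\ell(Y)^2\langle Z,\theta\rangle^2]\le b
\]
with a universal $b$. Use \eqref{eq:weighted} with $\theta=\xi/|\xi|$ and $\phi(y)=1-\bPhi(\langle y-e,\theta\rangle/\sqrt b)$. By Jensen's inequality the left side is at least $|\xi|/\sqrt{2\pi\e b}$, and the right side is at most $64$. Hence $M$ is bounded by a universal constant. Lemma~\ref{lem:score} now bounds $w(M)$.
\end{proof}

Put $c_\ast=1/C_\ast$. Since $2\langle x-y,x\rangle=|x-y|^2+\eps(y)-\eps(x)$, the inclusion $M_x\subset C_\ast B_2^n$ implies that for $x,y\in K$ with $|x|\ge1/2$,
\begin{equation}\label{eq:gap}
|x-y|\le c_\ast\quad\Longrightarrow\quad|x-y|\le C_\ast\big(3\eps(x)+\eps(y)\big).
\end{equation}

\section{Counting the corners}

Fix a universal constant $\eps_0>0$. It will be subject to finitely many smallness conditions, which involve only $C_\ast$ and the constant $C_1$ below. Put
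\[
\Omega=\{x\in K:\eps(x)\le\eps_0\}.
\]

\begin{proposition}\label{prop:count}
There is a universal $C_1$ such that the following holds when $\eps_0$ is small enough. If $x_1,\dots,x_N\in\Omega$ have mutual distances at least $c_\ast$, and $\eps_i=\eps(x_i)$, then
\[
N\le m+C_1\sum_{i=1}^N\eps_i,\qquad
|\langle\hat x_i,\hat x_j\rangle|\le C\big(\sqrt{\eps_i}+\sqrt{\eps_j}\big)\quad(i\ne j).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: approximate eigenvectors.} Let $v=\hat x_i$ and $W=W_v$. From $Z=W+(\cE-1)v$ we get
\[
T(v)=2|v|^2\,v\otimes v+A,\qquad A=\E[\langle W,v\rangle\,W\otimes W].
\]
We have $\E[\langle AZ,Z\rangle\mid W]=\langle AW,W\rangle+\langle Av,v\rangle$. So Proposition~\ref{prop:letwin} gives $\Var\langle AW,W\rangle\le8\|A\|_\HS^2$. Since $\Var\langle W,v\rangle\le\eps_i$,
\[
\|A\|_\HS^2=\Cov\big(\langle W,v\rangle,\langle AW,W\rangle\big)\le\sqrt{8\eps_i}\,\|A\|_\HS.
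\]
Thus $u=v/|v|$ satisfies $T(u)=2u\otimes u+A'$ with $\|A'\|_\HS\le\eta_i:=10\sqrt{\eps_i}$.

\emph{Step 2: exact eigenvectors.} Let $R=I_m-2u\otimes u$, a reflection. The equation $T(u+z,u+z)=2(u+z)$ is equivalent to
\[
z=\tfrac12R\big(A'u+2A'z+T(z,z)\big).
\]
If $\eta_i\le1/5$, the right side maps the ball $\{|z|\le\eta_i\}$ into itself. By Brouwer's theorem there is a solution $z$ in this ball. Put $\omega_i=(u+z)/|u+z|$ and $F_i=T(\omega_i)-2\omega_i\otimes\omega_i$. Then
\[
T(\omega_i,\omega_i)=\tau_i\omega_i,\qquad \tau_i\ge2-2\eta_i,\qquad|\omega_i-u|\le2\eta_i,\qquad\|F_i\|_\HS\le15\eta_i.
\]

\emph{Step 3: almost orthogonality.} Let $a_{ij}=\langle\omega_i,\omega_j\rangle$. Computing $T(\omega_i,\omega_j,\omega_j)$ in two ways gives
\[
a_{ij}(\tau_j-2a_{ij})=\langle F_i\omega_j,\omega_j\rangle.
\]
For $i\ne j$ and small $\eps_0$ we have $|\omega_i-\omega_j|\ge c_\ast/2$, and so $\tau_j-2a_{ij}\ge c_\ast^2/8$.

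Put $r_i=\sum_{j\ne i}a_{ij}^2$ and $r=\max_ir_i$. The Gram matrix of the tensors $\omega_j\otimes\omega_j$ has entries $a_{jk}^2$, so its operator norm is at most $1+r$. Therefore
\[
r_i\le\frac{64}{c_\ast^4}\sum_j\langle F_i\omega_j,\omega_j\rangle^2\le\frac{64}{c_\ast^4}(1+r)\|F_i\|_\HS^2\le\frac{C_1}2(1+r)\,\eps_i,
\]
with $C_1$ depending only on $c_\ast$. If $C_1\eps_0\le1$, this forces $r\le1$, and then $r_i\le C_1\eps_i$. The bound on $\langle\hat x_i,\hat x_j\rangle$ follows.

Finally let $Q=\sum_i\omega_i\otimes\omega_i$. Then $N^2=(\tr Q)^2\le m\tr Q^2=m(N+\sum_ir_i)$. If $N>m$, dividing by $N$ gives $N\le m+\sum_ir_i$.
\end{proof}

\subsection{The peaks of \texorpdfstring{$K$}{K}}

Choose points $x_1,x_2,\dots$ greedily. Let $x_i$ have the largest norm among the points of $\Omega$ at distance at least $c_\ast$ from $x_1,\dots,x_{i-1}$. The process stops after $N\ge0$ steps. We call the $x_i$ the \emph{peaks} of $K$, and put
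\[
\eps_i=\eps(x_i),\qquad u_i=\frac{x_i}{|x_i|},\qquad \cD=(m-N)_++\sum_{i=1}^N\eps_i.
\]
The number $\cD$ measures how far $K$ is from $\Delta$. We assume $(C_1+1)\eps_0\le1/2$, so that $N\le2m$.

\begin{lemma}\label{lem:peaks}
\begin{enumerate}
\item For every $y\in\Omega$ there is $i$ with $\eps_i\le\eps(y)$ and $|y-x_i|\le4C_\ast\eps(y)$.
\item For every $i$, $h_K(u_i)=|x_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $i$ be the first index with $|y-x_i|<c_\ast$. The point $y$ was a candidate at step $i$, so $\eps_i\le\eps(y)$. Now apply \eqref{eq:gap}.

For (2), suppose $y\in K$ and $\langle y,u_i\rangle>|x_i|$. Then $\eps(y)<\eps_i$ and $|y-x_i|^2\le|y|^2-|x_i|^2\le\eps_0$. By (1), $y$ is within $4C_\ast\eps_0$ of a peak $x_j$ with $\eps_j<\eps_i$. So $j\neq i$ and $|x_i-x_j|\le\sqrt{\eps_0}+4C_\ast\eps_0<c_\ast$, a contradiction.
\end{proof}

\subsection{Rigidity}

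For small $\cD$ we need closeness to a simplex with a bound that is linear in $\cD$.

\begin{proposition}\label{prop:rigid}
There are universal constants $a\ge a_0\ge1$ with the following property. Suppose $\cD\le m^{-a}$, and put $\beta=m^{a_0}\cD$. Then $N=m$. Moreover there is an orthogonal image $\Delta'=\conv\{a_1,\dots,a_m\}$ of $\Delta$ such that, with $S=\conv\{u_1,\dots,u_m\}$,
\[
|x_i-a_i|\le\beta,\qquad|u_i-a_i|\le\beta,\qquad K\subset(1+\beta)S,\qquad K\subset(1+\beta)\Delta'.
\]
The statement remains true if $a$ is increased.
\end{proposition}

\begin{proof}
Write $O^\ast(\delta)$ for a quantity bounded by $m^C\delta$, with $C$ independent of $a$. We take $a$ so large that all the $O^\ast(\sqrt{\cD})$ terms below are small.

Since $\cD<1$, we have $N\ge m$. Proposition~\ref{prop:count} gives $N<m+1$, so $N=m$. It also shows that the Gram matrix of the vectors $v_i=\hat x_i$ is $I_m+O^\ast(\sqrt\cD)$. So they form a basis, and the dual basis satisfies $v_i^\ast=v_i+O^\ast(\sqrt\cD)$. Let $\lambda_i(y)=\langle y,v_i^\ast\rangle$ be the coordinates. Then $\sum_i\lambda_i(y)=\langle y,e\rangle$, and
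\[
\lambda_i(Y_{v_i})=\langle W_{v_i},v_i\rangle+\langle W_{v_i},v_i^\ast-v_i\rangle+\langle e,v_i^\ast-v_i\rangle.
\]
Lemma~\ref{lem:split} therefore gives
\begin{equation}\label{eq:eta}
\eta:=\sum_i\int_{\partial\cC}\lambda_i^2\,\langle v_i,\nu\rangle\,\ud\sigma=\sum_i\E\lambda_i(Y_{v_i})^2=O^\ast(\cD).
\end{equation}
Since $\lambda_i(Y)=\lambda_i(Y_{v_i})+\cE$, we get $\Prob\{\lambda_i(Y)<0\}\le\sqrt\eta$. So with probability at least $1/2$ all coordinates of $Y$ are nonnegative. Conditionally on this event they are independent standard exponential variables, because $\cC$ contains the cone generated by the $v_i$.

Fix $j$. For $\lambda=(\lambda_i)_{i\ne j}$ with positive entries, let
\[
b(\lambda)=\max\Big\{s:\sum_{i\ne j}\lambda_iv_i-sv_j\in\cC\Big\}\in[0,\infty).
\]
This function is $1$-homogeneous and nondecreasing in each variable. Let $\Sigma\subset\partial\cC$ consist of the points $y=\sum_{i\ne j}\lambda_iv_i-b(\lambda)v_j$ with all $\lambda_i\ge1/n$. On $\Sigma$ we have $b\ge b(\mathbf 1)/n$. Also
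\[
\Prob\{Y_{v_j}\in\Sigma\}=\Prob\{\lambda_i(Y)\ge1/n\text{ for all }i\ne j\}\ge\frac1{2\e}.
\]
Because $\cC$ is a cone, $\langle y,\nu(y)\rangle=0$ almost everywhere on $\partial\cC$. Also $\langle v_i,\nu\rangle\ge0$. Hence, on $\Sigma$,
\[
b\,\langle v_j,\nu\rangle=\sum_{i\ne j}\lambda_i\langle v_i,\nu\rangle\le n\sum_{i\ne j}\lambda_i^2\langle v_i,\nu\rangle.
\]
Integrating over $\Sigma$ against $\sigma$ and using \eqref{eq:eta}, we find $b(\mathbf 1)\le2\e n^2\eta$.

Let $y\in\hat K$. Then $\lambda_i(y)\le2$ for all $i$, so $y+\sum_{i\ne j}(2-\lambda_i(y))v_i\in\cC$. It follows that $\lambda_j(y)\ge-2b(\mathbf 1)$. Thus all barycentric coordinates of points of $K$, relative to $S_0=\conv\{x_i\}$, are at least $-\beta_0$, where $\beta_0=O^\ast(\cD)$. If $z$ is the centroid of $S_0$, this means
\begin{equation}\label{eq:sandwich}
S_0\subset K\subset z+(1+m\beta_0)(S_0-z).
\end{equation}

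By \eqref{eq:sandwich}, the uniform measures on $S_0$ and $K$ differ by $O^\ast(\cD)$ in total variation. Both are supported in the unit ball. Using \eqref{eq:covsimplex} we get
\[
z=O^\ast(\cD),\qquad H:=\frac nm\sum_i(x_i-z)\otimes(x_i-z)=I_n+O^\ast(\cD).
\]
Put $a_i=H^{-1/2}(x_i-z)$. Then $\sum_ia_i=0$ and $\sum_i\hat a_i\otimes\hat a_i=I_m$, so the $m$ vectors $\hat a_i$ are orthonormal. Hence $\Delta'=\conv\{a_i\}$ is an orthogonal image of $\Delta$. Both $x_i$ and $u_i$ equal $a_i+O^\ast(\cD)$. By \eqref{eq:sandwich}, the support functions of $K$, $S$ and $\Delta'$ differ by $O^\ast(\cD)$ on the sphere. The two inclusions follow since $h_{\Delta'}\ge1/n$ there.
\end{proof}

\section{Comparison of the tails}

The goal of this section is the following quantitative form of \eqref{eq:tail}.

\begin{theorem}\label{thm:comparison}
There is a universal $C$ such that, with $t_0=C\sqrt{\log m}$,
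\[
\Prob\{h_K(G)>t\}\le\Prob\{h_\Delta(G)>t\}-\tfrac12\,\cD\,\bPhi(t)\qquad\text{for all }t\ge t_0.
\]
\end{theorem}

The constants are chosen in the order $C_\ast$, $C_1$, $\eps_0$, $a_0$, $a$, and finally the constant in $t_0$. Throughout the section $t\ge t_0$, and
\[
\kappa=\frac1{288C_\ast^2},\qquad g_i=\langle G,u_i\rangle,\qquad\Xi_i=3h_{M_{x_i}}(G-g_iu_i).
\]

\subsection{A single peak}

\begin{lemma}\label{lem:single}
The variable $\Xi_i$ is independent of $g_i$, and $\Prob\{\Xi_i>t/2\}\le\e^{-\kappa t^2}$. For $y\in K$ and $s=1-\langle y,u_i\rangle$,
\begin{equation}\label{eq:pointwise}
\langle y,G\rangle\le(1-s)g_i+s\,\Xi_i.
\end{equation}
Consequently,
\begin{equation}\label{eq:safe}
\Xi_i\le t/2\ \text{ and }\ 0\le g_i\le t(1+\eps_i/4)\quad\Longrightarrow\quad h_K(G)\le t.
\end{equation}
\end{lemma}

\begin{proof}
Independence is clear. By Proposition~\ref{prop:corner}, $\Xi_i$ is a $3C_\ast$-Lipschitz function of $G$ with mean at most $3C_\ast\sqrt{\log m}\le t/4$. Gaussian concentration gives the tail bound.

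By Lemma~\ref{lem:peaks}(2), we have $\eps_i/2\le1-|x_i|\le s\le2$, and
\[
d_{x_i}(y)=\eps_i+|x_i|\big(|x_i|-\langle y,u_i\rangle\big)\le3s.
\]
Therefore $\langle y,G-g_iu_i\rangle=\langle y-x_i,G-g_iu_i\rangle\le s\,\Xi_i$, which is \eqref{eq:pointwise}.

Assume the hypotheses of \eqref{eq:safe}. If $s\le1$, the right side of \eqref{eq:pointwise} is at most $t(1+\eps_i/4-s/2)\le t$. If $s\ge1$, it is at most $st/2\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison} when \texorpdfstring{$\cD>m^{-a}$}{D is large}}

Let $K_i=\{y\in K:|y-x_i|\le4C_\ast\eps_0\}$. These sets cover $\Omega$, by Lemma~\ref{lem:peaks}(1). In view of \eqref{eq:safe}, if $h_K(G)>t$ then one of the following events occurs:
\begin{enumerate}
\item[(a)] $g_i>t(1+\eps_i/4)$ for some $i$;
\item[(b)] $g_i\ge(1-\kappa/2)t$ and $\Xi_i>t/2$ for some $i$;
\item[(c)] $h_{K_i-u_i}(G)>\kappa t/2$ for some $i$;
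\item[(d)] $h_{K\setminus\Omega}(G)>t$.
\end{enumerate}

For each $i$, the event in (b) has probability at most $\e^{-(1+\kappa)t^2/2}$, by Lemma~\ref{lem:single}.

For (c), the set $K_i-u_i$ lies in the ball of radius $(4C_\ast+1)\eps_0\le\kappa/8$. Its width is at most $w(K)\le\kappa t/4$. So for each $i$ the probability is at most $\e^{-2t^2}$.

For (d), the set $K\setminus\Omega$ lies in the ball of radius $\sqrt{1-\eps_0}$, and its width is at most $\eps_0t/4$. So the probability is at most $\e^{-(1+\eps_0/2)t^2/2}$.

Recall that $N\le2m$. By \eqref{eq:gauss}, the events (b), (c), (d) together have probability at most $\e^{-ct^2}\bPhi(t)$ when $t\geq t_0$.

For (a), put $A=C_1+1$ and take $t_0^2\ge8A$. Since $A\eps_i\le1/2$, \eqref{eq:gauss} gives
\[
\Prob\{g_i>t(1+\eps_i/4)\}\le\e^{-2A\eps_i}\,\bPhi(t)\le(1-A\eps_i)\,\bPhi(t).
\]
By Proposition~\ref{prop:count}, $N-A\sum_i\eps_i\le m-\cD$, both when $N\le m$ and when $N>m$. Therefore
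\[
\Prob\{h_K(G)>t\}\le\big(m-\cD+\e^{-ct^2}\big)\bPhi(t).
\]
Combining this with \eqref{eq:simplextail}, we get
\[
\Prob\{h_K(G)>t\}\le\Prob\{h_\Delta(G)>t\}-\big(\cD-\e^{-c't^2}\big)\bPhi(t).
\]
For $t_0$ large enough, $\e^{-c't^2}\le m^{-a}/2\le\cD/2$.\qed

\subsection{Proof of Theorem~\ref{thm:comparison} when \texorpdfstring{$\cD\le m^{-a}$}{D is small}}

Let $S$ and $\beta$ be as in Proposition~\ref{prop:rigid}. We take $a$ so large that $\beta\le\min\{\kappa/2,1/(4n)\}$. Then for $i\ne j$,
\begin{equation}\label{eq:corr}
|\langle u_i,u_j\rangle+1/n|\le2\beta,\qquad-3/4\le\langle u_i,u_j\rangle\le0.
\end{equation}
We compare $K$ with $S$, and then $S$ with $\Delta$. Note that $h_S(G)=\max_ig_i$.

Suppose first that $h_K(G)>t\ge h_S(G)$. Since $K\subset(1+\beta)S$, some $g_i$ lies in $(t/(1+\beta),t]$. By \eqref{eq:safe}, $\Xi_i>t/2$ for this $i$. Independence gives
\begin{equation}\label{eq:loss}
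\Prob\{h_K(G)>t\ge h_S(G)\}\le m\beta t\,\e^{-(1-2\beta)t^2/2}\,\e^{-\kappa t^2}\le m\beta t\,\e^{-(1+\kappa)t^2/2}.
\end{equation}

Next consider the events $E_i=\{t<g_i\le t(1+\eps_i/4),\ \Xi_i\le t/2\}$. On $E_i$ we have $h_S(G)>t\ge h_K(G)$, by \eqref{eq:safe}. These events are disjoint. Indeed, for $j\ne i$, \eqref{eq:corr} shows that $s=1-\langle x_j,u_i\rangle$ lies in $[1,7/4]$. So on $E_i$, \eqref{eq:pointwise} gives $\langle x_j,G\rangle\le7t/8$, and hence $g_j\le t$. By independence and \eqref{eq:gauss},
\[
\Prob(E_i)\ge\tfrac12\big(1-\e^{-t^2\eps_i/4}\big)\bPhi(t)\ge\eps_i\,\bPhi(t).
\]
Since $N=m$, summing over $i$ gives
\begin{equation}\label{eq:gain}
\Prob\{h_S(G)>t\ge h_K(G)\}\ge\cD\,\bPhi(t).
\end{equation}

Finally we use the normal comparison lemma \cite[Theorem 4.2.1]{LLR}. It concerns two Gaussian vectors with standard coordinates and with correlations $\rho_{ij},\rho_{ij}'$ of absolute value at most $\rho<1$. It states that the probabilities that their maxima exceed $t$ differ by at most
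\[
\frac{\e^{-t^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}\sum_{i<j}|\rho_{ij}-\rho_{ij}'|.
\]
With $\rho=3/4$ and \eqref{eq:corr}, this gives
\begin{equation}\label{eq:berman}
\Prob\{h_S(G)>t\}\le\Prob\{h_\Delta(G)>t\}+m^2\beta\,\e^{-4t^2/7}.
\end{equation}
Recall that $\beta=m^{a_0}\cD$. For $t_0$ large enough, the error terms in \eqref{eq:loss} and \eqref{eq:berman} add up to at most $\cD\bPhi(t)/2$. Together with \eqref{eq:gain}, this proves the theorem.\qed

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Inequality \eqref{eq:tail} is contained in Theorem~\ref{thm:comparison}. For \eqref{eq:moment} we prove the stronger bound
\begin{equation}\label{eq:quant}
M_p^\ast(K)^p\le\Big(1-\frac{\cD}{4m}\Big)M_p^\ast(\Delta)^p\qquad\text{for }p\ge C\log m.
\end{equation}
By polar coordinates we may replace $M_p^\ast(K)^p$ by
\[
\E h_K(G)^p=\E\min\{h_K(G),t_0\}^p+\int_{t_0}^\infty pt^{p-1}\,\Prob\{h_K(G)>t\}\,\ud t,
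\]
and likewise for $\Delta$. Let $\mu_p=\E g_+^p$, where $g$ is a standard Gaussian variable. For $p\ge6$ we have $\mu_p\ge p^{p/2}\bPhi(\sqrt p)\ge(\sqrt p/3)^p$. So if $\sqrt p\ge12t_0$, then $t_0^p\le4^{-p}\mu_p$.

By Theorem~\ref{thm:comparison}, the integral for $K$ is smaller than that for $\Delta$ by at least
\[
\frac\cD2\int_{t_0}^\infty pt^{p-1}\,\bPhi(t)\,\ud t\ge\frac\cD2(1-4^{-p})\,\mu_p.
\]

We claim that the first term for $K$ exceeds that for $\Delta$ by at most $m^a\cD\,p\,t_0^p$. This is trivial if $\cD>m^{-a}$. Otherwise $h_K\le(1+\beta)h_{\Delta'}$ by Proposition~\ref{prop:rigid}, and the excess is at most $p\,t_0^{p-1}\beta\,w(\Delta)\le p\,t_0^p\,\beta$. For $p\ge C\log m$ we have $m^a\cD\,p\,t_0^p\le m^a2^{-p}\cD\mu_p\le\cD\mu_p/8$. Hence
\[
\E h_K(G)^p\le\E h_\Delta(G)^p-\cD\mu_p/4.
\]
Since $\E h_\Delta(G)^p\le m\mu_p$, we obtain \eqref{eq:quant}.

Equality in \eqref{eq:tail} or \eqref{eq:moment} forces $\cD=0$. Proposition~\ref{prop:rigid} then applies with $\beta=0$ and gives $\Delta'=\conv\{x_i\}\subset K\subset\Delta'$.\qed

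\subsection{Proof of Theorem~\ref{thm:volume}}

Since $\cU_p$ is affinely invariant, we may assume that $K$ is normalized. By \eqref{eq:slicing}, Theorem~\ref{thm:main} and Lemma~\ref{lem:position},
\[
\cU_p(K)\le\frac{M_p^\ast(K)}{\vr(K)}\le\frac{M_p^\ast(K)}{\vr(\Delta)}\le\frac{M_p^\ast(\Delta)}{\vr(\Delta)}=\cU_p(\Delta).
\]
Equality forces $M_p^\ast(K)=M_p^\ast(\Delta)$, so $K$ is a simplex. Conversely, every simplex is an affine image of $\Delta$.\qed

\subsection{Proof of Theorem~\ref{thm:shell}}

Let $\eps\le\eps_0$, and let $N'$ be the number of peaks with $\eps_i\le\eps$. By Lemma~\ref{lem:peaks}(1), the balls of radius $4C_\ast\eps$ around these peaks cover $\{x\in K:\eps(x)\le\eps\}$. Proposition~\ref{prop:count} gives $N'\le m+C_1\eps N'$, and hence $N'\le(1+2C_1\eps)m$. This proves (1).

Under the hypothesis of (2), \eqref{eq:quant} gives $\cD\le4\delta m$. So the peaks have the required properties. The last claim follows from Proposition~\ref{prop:rigid}.\qed

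\subsection{Proof of Theorem~\ref{thm:simplicial}}

We move one vertex, as in the work of Campi, Colesanti and Gronchi \cite{CCG} and Rademacher \cite{Rad} on other affine invariants. The additional point is a lower bound for the minimal width that is affine along this motion.

Let $L$ be a convex body, let $X\in L$ be a random vector coupled with $G$, and put $B=\E[X\otimes G]$. For $A\in\mathrm{SL}(n)$, choose an orthogonal $U$ with $UAB\succeq0$. Then
\begin{equation}\label{eq:det}
w(AL)=w(UAL)\ge\E\langle UAX,G\rangle=\tr(UAB)\ge n|\det B|^{1/n}.
\end{equation}

Let $P=\conv\{y_1,\dots,y_k\}$ be a simplicial maximizer, placed in minimal mean width position. Let $J$ be the index of the vertex that maximizes $\langle\cdot,G\rangle$. By the first-order condition for this position \cite{GM},
\[
B_0:=\E[y_J\otimes G]=\frac{w(P)}nI_n.
\]
Fix $\theta\ne0$. Replace $y_1$ by $y_1+s\theta$, and denote the new vertices and polytope by $y_i(s)$ and $P_s$. For small $|s|$, the polytope $P_s$ has the same face structure as $P$, so $\vol_n(P_s)$ is affine in $s$. The matrix $B_s=\E[y_J(s)\otimes G]$, with the same $J$, is a rank-one perturbation of $B_0$. So $\det B_s$ is affine in $s$ as well. By \eqref{eq:det} and the maximality of $P$,
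\[
\frac{n^n\det B_s}{\vol_n(P_s)}\le\min_{A\in\mathrm{SL}(n)}\frac{w(AP_s)^n}{\vol_n(P_s)}\le\frac{w(P)^n}{\vol_n(P)}=\frac{n^n\det B_0}{\vol_n(P)}.
\]
A ratio of affine functions with a local maximum is constant. So equality holds throughout.

Fix a small $s\ne0$ and a minimizing $A$. Equality in \eqref{eq:det} says that $UAy_J(s)$ almost surely maximizes $\langle\cdot,G\rangle$ over $UAP_s$. Hence $UAP_s$ and $P$ have the same normal fan, with matching labels. Corresponding edges are then parallel. All two-dimensional faces are triangles because $n\ge3$, so the two polytopes are homothetic \cite[\S3.2]{Sch}.

It follows that some affine map fixes $y_2,\dots,y_k$ and moves $y_1$. So $y_2,\dots,y_k$ lie in a hyperplane and span a facet of $P$. This facet is a simplex, and therefore so is $P$.\qed

\appendix

\section{Computations for the simplex}\label{app}

The barycentric coordinates of a uniform point in a simplex have a Dirichlet law. So a simplex with vertices $x_1,\dots,x_m$ and centroid $z$ has covariance
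\begin{equation}\label{eq:covsimplex}
\frac1{m(m+1)}\sum_{i=1}^m(x_i-z)\otimes(x_i-z).
\end{equation}
For $\Delta$ the sum equals $\frac mnI_n$, so $\Delta$ is normalized.

The variable $h_\Delta(G)$ is the maximum of $m$ standard Gaussian variables with pairwise correlation $-1/n$. The sum of any two has variance at most $2$, so both exceed $t>0$ with probability at most $\e^{-t^2}$. Bonferroni's inequality gives
\begin{equation}\label{eq:simplextail}
\Prob\{h_\Delta(G)>t\}\ge m\bPhi(t)-m^2\e^{-t^2}.
\end{equation}
Also $\E h_\Delta(G)^p\le m\E g_+^p$. Hence $M_p^\ast(\Delta)\le C\sqrt{p/n}$ for $p\ge\log n$. Since $\vr(\Delta)\ge c/\sqrt n$, we get $\cU_p(\Delta)\le C\sqrt p$ in this range.

\begin{lemma}\label{lem:position}
For every $p\ge1$, $\cU_p(\Delta)=M_p^\ast(\Delta)/\vr(\Delta)$.
\end{lemma}

\begin{proof}
By polar decomposition, it suffices to consider $A\Delta+z$ with $A\succ0$ and $\det A=1$. The function $(A,z)\mapsto M_p^\ast(A\Delta+z)$ is convex. It is invariant under $(A,z)\mapsto(UAU^{-1},Uz)$ for every symmetry $U$ of $\Delta$. The symmetry group acts irreducibly, so the average of $(A,z)$ over it is $(\frac{\tr A}nI_n,0)$. Therefore
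\[
M_p^\ast(A\Delta+z)\ge\frac{\tr A}n\,M_p^\ast(\Delta)\ge M_p^\ast(\Delta).\qedhere
\]
\end{proof}

\end{document}
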